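\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\covol}{covol}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Unirationality of quadric bundles with arbitrary discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth quadric bundle $\cQ^h\to\PP^m$ over a number field, with $h+2>2^{m+2}$, is unirational if and only if it has a point, whatever the degree of its discriminant. It is always unirational when this degree is odd. Over $\PP^1$ the criterion holds for every quadric bundle of dimension at least $8$ with a smooth point. Over large fields of characteristic zero, such as $\RR$ and $\QQ_p$, a smooth point suffices as soon as all fibers have rank greater than $2^m$.
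\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety over a field $k$ is unirational if it is rationally dominated by a projective space over $k$. When $k$ is infinite this forces the existence of a smooth $k$-point. Whether the converse holds for quadric bundles is an old question, even for those that become rational over $\overline{k}$.

We write $\pi:\cQ^h\to\PP^m$ for a quadric bundle of relative dimension $h$ and dimension $n=h+m$, and $\delta_{\cQ^h}$ for the degree of its discriminant. By the theorem of C.~Tsen and S.~Lang \cite{Lan52}, $\cQ^h$ is rational over $\overline{k}$ when $h+2>2^m$. For $m=1$ and $k$ local, J.~Koll\'ar showed that a smooth point implies unirationality \cite{Kol99}.

Over number fields the known results ask for a small discriminant. J.~Koll\'ar and M.~Mella treated conic bundles over $\PP^1$ with $\delta_{\cQ^1}\le 7$ \cite{KM17}; see \cite{CGM25} for degree eight. A.~Massarenti proved that a general $\cQ^{n-1}\to\PP^1$ over a number field is unirational if $\delta_{\cQ^{n-1}}$ is odd and $(-K_{\cQ^{n-1}})^n>0$, that is $\delta_{\cQ^{n-1}}\le 4n-1$ \cite[Theorem 1.1]{Mas22}. Over $\PP^m$ he obtained the same conclusion for general bundles with odd $\delta_{\cQ^h}\le 3h+4$.

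For $n\ge 8$ we remove the generality, the parity and the positivity assumptions.

\begin{thm}\label{thA}
Let $\pi:\cQ^{n-1}\to\PP^1$ be any quadric bundle over a number field $k$, with $n\ge 8$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cQ^{n-1}$ is unirational;
\item[(ii)] $\cQ^{n-1}$ has a smooth point;
\item[(iii)] $\cQ^{n-1}$ has a smooth point over every real completion of $k$.
\end{itemize}
They hold whenever $\cQ^{n-1}$ is smooth and $\delta_{\cQ^{n-1}}$ is odd.
\end{thm}

Our main result extends this to bases of any dimension.

\begin{thm}\label{thB}
Let $\pi:\cQ^h\to\PP^m$ be a smooth quadric bundle over a number field $k$, with $h+2>2^{m+2}$. Then $\cQ^h$ is unirational if and only if it has a point over every real completion of $k$. In particular, it is unirational if it has a point or if $\delta_{\cQ^h}$ is odd.
\end{thm}

Both theorems are unconditional, and both follow from Theorem \ref{main}, which allows singular total spaces. These bundles need not have a rational section, see Remark \ref{nosec}.

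Over large fields we reach the Tsen--Lang threshold.

\begin{thm}\label{thC}
Let $\pi:\cQ^h\to\PP^m$ be a quadric bundle over a large field of characteristic zero. Assume that every fiber has rank greater than $2^m$; this holds if $\cQ^h$ is smooth and $h+2>2^m+m$. Then $\cQ^h$ is unirational if and only if it has a smooth point.
\end{thm}

For $m=1$ this is contained in Koll\'ar's theorem. Over $p$-adic fields it may be compared with D.~Leep's theorem \cite{Lee13}, which gives a rational section when $h+2>2^{m+2}$.

As in \cite{Mas22}, we look for a rational multisection. We pull the bundle back to $(\PP^1)^m$, where the sections of a given multidegree are the zeros of a system of quadrics. The argument then has three steps:
\begin{itemize}
\item[-] we bound from below the ranks of the quadrics in this system, uniformly under base change;
\item[-] we smooth combs, one factor $\PP^1$ at a time, to find a base change after which the system has smooth local points;
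\item[-] we apply the circle method to find a global point.
\end{itemize}

The combs come from \cite{Kol99}. Spaces of curves, their free members and their jets were studied through exponential sums in \cite{BV17}, \cite{BS23}, \cite{GH24}. The last step follows B.~Birch \cite{Bir62} and uses the height functions of A.~Eskin, G.~Margulis and S.~Mozes \cite{EMM98}, which W.~Kim and K.~Yeon recently applied to systems of quadratic forms \cite{KY26}. We claim no novelty for that method. Our systems are very singular, so we prove the version we need in Section \ref{circle}.

We do not settle the case $n\le 7$ of Theorem \ref{thA}, and in that range \cite[Theorem 1.1]{Mas22} is not superseded; see Remark \ref{limit}.

\subsection*{Conventions on the base field and terminology}
The base field $k$ has characteristic zero. Points and unirationality are over $k$ unless stated otherwise. Ranks of fibers are taken at geometric points. The field $k$ is \emph{large} if every geometrically integral variety with a smooth point has a Zariski dense set of points. All completions of a number field are large.

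\section{Quadric bundles and systems of quadrics}
In this section we translate unirationality into the solubility of a system of quadrics.

\begin{Definition}
Let $\mathcal{E}$ be a vector bundle of rank $r=h+2\ge3$ on $\PP^m$, $\mathcal{L}$ a line bundle, and $\sigma:\mathcal{E}\to\mathcal{L}$ a generically non degenerate quadratic form. The associated \emph{quadric bundle} $\pi:\cQ^h\to\PP^m$ is the scheme of isotropic lines in $\mathcal{E}$. Its discriminant is the divisor $\{\det\sigma=0\}$. The rank of the fiber over $p$ is the rank of $\sigma_p$.
\end{Definition}

\begin{Lemma}\label{ranks}
If $\cQ^h$ is smooth then every fiber has rank at least $r-m$. If $m=1$ and $\cQ^h$ is arbitrary, there is a quadric bundle with the same generic fiber all of whose fibers have rank at least $r/2$.
\end{Lemma}
\begin{proof}
If $\dim\ker\sigma_p>m$, the $m$ partial derivatives of $\sigma$ along the base have a common zero in $\PP(\ker\sigma_p)$. This is a singular point of $\cQ^h$.

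Let $m=1$ and diagonalize $\sigma$ over $k(t)$ as $\sum f_ix_i^2$. Let $D$ be the reduced divisor of the points where more than half of the $f_i$ have odd order. Write $\operatorname{div}(f_i)+D=2A_i+B_i$ with $B_i$ effective and reduced. The same expression defines a form $\bigoplus\cO(A_i)\to\cO(D)$ whose $i$-th coefficient vanishes exactly on $B_i$. Each point lies on at most half of the $B_i$.
\end{proof}

\subsection{From $\PP^m$ to $(\PP^1)^m$}
Set $P_m=(\PP^1)^m$, with affine coordinates $t_1,\dots,t_m$, and let $\infty=(\infty,\dots,\infty)$ and $\one=(1,\dots,1)$. Multidegrees are compared coordinatewise. We identify $S_d=H^0(P_m,\cO(d))$ with the polynomials of degree at most $d_i$ in $t_i$.

A \emph{form on $P_m$} of multidegree $e\ge\one$ is a quadratic form $q(x)=b(x,x)$, in some number $r_1$ of variables, with coefficients in $S_e$. It may be degenerate. A \emph{base change} is a product $\phi=\phi_1\times\dots\times\phi_m$ of non constant maps $\PP^1\to\PP^1$, each given by two coprime binary forms. The form $\phi^*q$ has multidegree $(e_i\deg\phi_i)_i$. Its generic rank and the ranks of its fibers are those of $q$.

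\begin{Lemma}\label{reduce}
Let $\pi:\cQ^h\to\PP^m$ be a quadric bundle with fibers of rank at least $r_0$, and let $p\in\PP^m(k)$. There is a form $q$ on $P_m$ such that:
\begin{itemize}
\item[(i)] $q$ has generic rank $r$ and fibers of rank at least $r_0$;
\item[(ii)] its fiber at $\infty$ is similar to the sum of $\sigma_p$ and a zero form;
\item[(iii)] if some $\phi^*q$ has a zero over $k(P_m)$ outside its radical, then $\cQ^h$ is unirational.
\end{itemize}
\end{Lemma}
\begin{proof}
Compose $P_m\to\operatorname{Sym}^m\PP^1=\PP^m$ with a linear automorphism to get a finite surjection $\psi$ with $\psi(\infty)=p$. For large $d$ choose a surjection $\cO(-d)^{r_1}\to\psi^*\mathcal{E}$, and let $q$ be the pull-back of $\psi^*\sigma$. Then (i) and (ii) hold.

Part (iii) is Enriques's criterion \cite[Section 2]{Mas22}. The zero gives a point on the generic fiber of the pull-back of $\pi$ along $\psi\circ\phi$. This pull-back is therefore rational, and it dominates $\cQ^h$.
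\end{proof}

\subsection{Spaces of sections}
Let $F:V\to W$ be a quadratic map of vector spaces, with $F(x)=b(x,x)$ and $b$ symmetric. A zero $x$ of $F$ is \emph{regular} if $b(x,V)=W$.

Given a form $q$ on $P_m$ and an integer $\nu\ge1$, set
$$
V=S_{\nu e}^{r_1},\quad W=S_{(2\nu+1)e},\quad V^-=S_{\nu e-\one}^{r_1},\quad W^-=S_{(2\nu+1)e-\one}.
$$
Then $q$ defines a quadratic map $F_q:V\to W$, whose zero scheme we denote by $Y(q)$. The integer $\nu$ is kept fixed when $q$ is pulled back or restricted. A zero $x$ is \emph{free} if $b(x,V^-)=W^-$. Multiplying by $S_\one$ we see that free zeros are regular.

\begin{Lemma}\label{pull}
If $x$ is a free zero of $F_q$ then $\phi^*x$ is a free zero of $F_{\phi^*q}$.
\end{Lemma}
\begin{proof}
The bundle $\phi_{i*}\cO(-1)$ has no cohomology, so it is a sum of copies of $\cO(-1)$. Hence $\phi_*\cO(-\one)\cong\cO(-\one)^{\deg\phi}$. By the projection formula, the map that tests the freeness of $\phi^*x$ is a direct sum of copies of $b(x,\cdot):V^-\to W^-$.
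\end{proof}

\begin{Definition}
Let $F:V\to W$ be a quadratic map and $c>0$. The following conditions are required over every algebraically closed extension of $k$.
\begin{itemize}
\item[-] $F$ has \emph{slope at least $c$} if for every irreducible subvariety $Z\subset W^*$, a general $\alpha\in Z$ satisfies $\rank(\alpha\circ F)\ge c\dim Z$.
\item[-] $F$ is \emph{$c$-stable} if $\codim U+\codim U'\ge c\,\codim b(U,U')$ for all subspaces $U,U'\subset V$. Here $b(U,U')\subset W$ is the linear span.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{irr}
If $F$ has slope at least $c>2$, then $\{F=0\}$ is geometrically irreducible of codimension $\dim W$.
\end{Lemma}
\begin{proof}
Set $\ell=\dim V$ and $R=\dim W$. Only $\alpha=0$ has rank zero, and for $\varrho\ge1$ the locus of rank $\varrho$ has dimension less than $\varrho/2$. These properties and the conclusion are constructible, so by spreading out we may work over a finite field of odd characteristic.

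Over an extension with $Q$ elements, the Gauss sum of a form of rank $\varrho$ has absolute value $Q^{\ell-\varrho/2}$. By orthogonality of characters $F$ has $Q^{\ell-R}(1+O(Q^{-1/2}))$ zeros. Every component has dimension at least $\ell-R$, so the claim follows from the Lang--Weil estimate.
\end{proof}

\section{Forms on products of projective lines}
In this section we estimate the slope and the stability of $F_q$. We may assume that $k$ is algebraically closed. The case $m=0$ is allowed, except in Lemma \ref{mono}(ii) and Proposition \ref{stable}.

\begin{Lemma}\label{mono}
Let $U,U'\subset S_N$ be subspaces.
\begin{itemize}
\item[(i)] Both $U^2\subset S_{2N}$ and $U^2S_\one\subset S_{2N+\one}$ have codimension at most $2^m\codim U$.
\item[(ii)] If $0\ne g\in S_d$ with $d\le\eta N$ and $0\le\eta\le1$, then
$$
\codim UU'+\tfrac1m\codim(UU'+gS_{2N-d})\le 2^m(1+\eta)(\codim U+\codim U').
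$$
\end{itemize}
\end{Lemma}
\begin{proof}
The codimensions of the products can only increase under specialization. So we may replace $(U,U',kg)$ by a point of its $GL_2^m$-orbit closure fixed by a Borel subgroup. For a suitable Borel subgroup, $g=t^d$ and $U,U'$ are spanned by monomials whose sets of exponents are closed upwards in the box $[0,N]$.

If $t^{\lfloor l/2\rfloor}\in U$, then $t^l\in U^2$ when $l\le 2N$, and $t^l\in U^2S_\one$ when $l\le2N+\one$. The map $l\mapsto\lfloor l/2\rfloor$ is at most $2^m$ to one. This proves (i).

For (ii) let $C$ be the set of exponents missing from $UU'$. Those missing from $UU'+gS_{2N-d}$ are the $l\in C$ with $l_i<d_i$ for some $i$. After renumbering the variables, the left hand side is thus at most $|C|+|C'|$, where $C'=\{l\in C: l_1<d_1\}$.

Fix $l'=(l_2,\dots,l_m)$. Let $\beta(l')$ be the number of exponents $(i,\lfloor l'/2\rfloor)$ missing from $U$ plus the number of exponents $(i,\lceil l'/2\rceil)$ missing from $U'$. If $\beta(l')\le N_1$, all exponents $(l_1,l')$ with $\beta(l')\le l_1\le 2N_1$ occur in $UU'$. Then each of $C,C'$ has at most $\beta(l')$ elements above $l'$. If $\beta(l')>N_1$, they have together at most $2N_1+1+d_1\le2(1+\eta)\beta(l')$ such elements. To conclude, note that $\sum\beta(l')\le2^{m-1}(\codim U+\codim U')$.
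\end{proof}

A polynomial $f\in S_d$ defines a map $S_M^*\to S_{M-d}^*$ by $(f\alpha)(p)=\alpha(fp)$. It acts in the same way on direct sums of such duals.

\begin{Lemma}\label{mult}
Let $f$ vary in an irreducible family of elements of $S_d$ with no common zero on $P_m$, and let $J\ge1$ be an integer. Let $\cA$ be a subspace of a finite direct sum of spaces $S_M^*$, each with $M\ge(m+1)Jd$. Then, for $f$ general,
$$\dim(\cA\cap\ker f)\le\tfrac{m+1}{J}\dim\cA.$$
\end{Lemma}
\begin{proof}
Let $\kappa_j=\dim(\cA\cap\ker g)$, where $g$ is a product of $j$ general members of the family. The $\kappa_j$ are non decreasing, so $\kappa_{j+1}-\kappa_j\le\dim\cA/J$ for some $0\le j<J$. Choose a general $f$ and general products $g_0,\dots,g_m$ of $j$ members.

The $g_i$ have no common zero. The line bundles $\cO(M-ijd)$ with $i\le m+1$ have no higher cohomology, so the Koszul complex gives $S_M=\sum g_iS_{M-jd}$. Hence $\bigcap\ker g_i=0$.

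Both $\ker f$ and $\ker g_i$ lie in $\ker(fg_i)$. So each $\ker g_i$ cuts out in $\cA\cap\ker f$ a subspace of codimension at most $\kappa_{j+1}-\kappa_j$. These $m+1$ subspaces have zero intersection, and the claim follows.
\end{proof}

\subsection{Orthogonal frames}
Let $q$ have generic rank $r$ and fibers of rank at least $r_0$. For constant vectors $v_1,\dots,v_r$ let $\Delta_i$ be the Gram determinant of $v_1,\dots,v_i$, with $\Delta_0=1$. Replacing the last row of this determinant by $v_1,\dots,v_i$ gives a vector $x_i\in S_{(i-1)e}^{r_1}$. The $x_i$ are pairwise orthogonal, and
$$f_i:=q(x_i)=\Delta_{i-1}\Delta_i\in S_{(2i-1)e}.$$
For a general choice of the $v_i$ all the $f_i$ are non zero. For each $i\le r_0$ the family of all the $f_i$ has no common zero on $P_m$.

Assume $\nu\ge r$ and set $N(i)=(\nu-i+1)e$. For $p_i\in S_{N(i)}$ and $\alpha\in W^*$ we have
\begin{equation}\label{block}
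\alpha\Big(q\Big(\sum p_ix_i\Big)\Big)=\sum(f_i\alpha)(p_i^2).
\end{equation}

We attach two more quadratic maps to $q$. The map $F_q^{[\mu]}$ is obtained by tensoring $F_q$ with $k[\epsilon]/(\epsilon^\mu)$, and is viewed over $k$. Its zero scheme is a jet scheme of $Y(q)$. The map $F_q^+:V\oplus V^-\to W\oplus W^-$ sends $(x,z)$ to $(q(x),2b(x,z))$.

\begin{Proposition}\label{slope}
Let $c<r_0/2^m$, and let $\nu$ be large in terms of $m,r_0,c$ only. If all fibers of $q$ have rank at least $r_0$, then $F_q^+$ and all the $F_q^{[\mu]}$ have slope at least $c$.
\end{Proposition}
\begin{proof}
We first show that the corresponding maps for the squaring $S_N\to S_{2N}$, with $N\ge\one$, have slope at least $2^{-m}$. Recall that a tangent vector to a family of bilinear forms of constant rank vanishes on the product of the left and right kernels.

A functional on jets is given by $\alpha=\sum_{i<\mu}\alpha_i\epsilon^i$ with $\alpha_i\in S_{2N}^*$, followed by taking the coefficient of $\epsilon^{\mu-1}$. Let $H$ be the matrix of $p\mapsto\alpha(p^2)$. Let $U_i\subset S_N$ be the space of constant terms of the solutions of $Hp\equiv0\bmod\epsilon^{i+1}$, with $U_{-1}=S_N$. Diagonalizing $H$ over $k[[\epsilon]]$ shows that the functional has rank $\sum_{i<\mu}\codim U_i$. It also shows that $U_i$ is the kernel of the form on $U_{i-1}$ given by $\epsilon^{-i}p^{t}Hp\bmod\epsilon$, where $p$ is a lift with $Hp\equiv0\bmod\epsilon^i$.

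For fixed $\alpha_0,\dots,\alpha_{i-1}$, this form is $\alpha_i(p^2)$ plus a fixed form. The tangent vectors to the locus of the $\alpha_i$ with given $\codim U_i$ therefore vanish on $U_i^2$. By Lemma \ref{mono}(i) this locus has dimension at most $2^m\codim U_i$. Summing over $i$ proves the claim for jets.

Next consider $\alpha(p^2)+2\alpha'(pz)$ on $S_N\oplus S_{N-\one}$. Let $u$ be the rank of the pairing $\alpha'(pz)$, with kernels $K\subset S_N$ and $K'\subset S_{N-\one}$. Let $u'$ be the rank of $\alpha(p^2)$ on $K$. The total rank is $2u+u'$. Since $K'S_\one\subset K$, we have $K'^2S_\one\subset KK'$. By Lemma \ref{mono}(i), $\alpha'$ moves in dimension at most $2^mu$ when $u$ is fixed. For fixed $\alpha'$ and $u'$, the functional $\alpha$ moves in dimension at most $2^m(u+u')$. This proves the claim.

Now let $Z$ be an irreducible variety of functionals for $F_q^{[\mu]}$ or $F_q^+$, and let $\cA$ be its tangent space at a smooth point. Fix $\eta>0$ with $(1-\eta)r_0\ge2^mc$, and an integer $J\ge(m+1)/\eta$. Take $\nu\ge(m+1)Jr_0$. By Lemma \ref{mult}, a general frame satisfies
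$$\dim f_iZ\ge\dim f_i\cA\ge(1-\eta)\dim Z\quad\text{for } i\le r_0.$$
As in (\ref{block}), the form attached to $\alpha\in Z$ restricts, on the combinations of $x_1,\dots,x_{r_0}$, to the orthogonal sum of the scalar forms attached to $f_1\alpha,\dots,f_{r_0}\alpha$. For general $\alpha$ its rank is thus at least $r_02^{-m}(1-\eta)\dim Z$.
\end{proof}

\begin{Corollary}\label{geom}
Let $r_0>2^{m+1}$, and let $\nu$ be large in terms of $m,r_0$. If all fibers of $q$ have rank at least $r_0$, then $Y(q)$ is an integral complete intersection whose general point is free. Moreover, its projectivization is rationally connected.
\end{Corollary}
\begin{proof}
By Proposition \ref{slope} and Lemma \ref{irr}, the scheme $Y(q)$, its jet schemes and $\{F_q^+=0\}$ are irreducible of the expected dimension. The fiber of $\{F_q^+=0\}$ over $x\in Y(q)$ is the kernel of $b(x,\cdot):V^-\to W^-$. So a general $x$ is free. Thus the complete intersection $Y(q)$ is generically smooth, hence integral.

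A locally complete intersection variety whose jet schemes are all irreducible has canonical singularities \cite{Mus01}. The slope condition with $Z=W^*$ gives $\dim V>2\dim W$. So the projectivization of $Y(q)$ is a Fano variety with canonical singularities, and such varieties are rationally connected \cite{Zha06}.
\end{proof}

\begin{Proposition}\label{stable}
Let $c<r/2^m$, and let $\nu$ be large in terms of $m,r,c$ only. If $q$ has generic rank $r$ and all its fibers have rank at least $r_0\ge mr/(m+1)$, then $F_q$ is $c$-stable.
\end{Proposition}
\begin{proof}
Given $U,U'\subset V$, set $\cA=b(U,U')^\perp$ and $\rho=\dim\cA$. Choose a general frame and put $\kappa_i=\dim(\cA\cap\ker f_i)$. Let $\kappa=\max\kappa_i$, and let $g$ be one of the $f_i$ attaining this maximum. Fix a small $\eta>0$. For large $\nu$ we have $\kappa_i\le\eta\rho$ for $i\le r_0$, by Lemma \ref{mult}, and the multidegree of $g$ is at most $\eta N(i)$ for all $i$.

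Pull $U,U'$ back to $\bigoplus_{i\le r}S_{N(i)}$. Their codimensions do not increase, and they are orthogonal for the block diagonal forms (\ref{block}) with $\alpha\in\cA$. Orthogonality is a closed condition. It is preserved by scaling the $i$-th block by $\lambda_i$ in $U$ and by $\lambda_i^{-1}$ in $U'$. Passing to a fixed point of this torus, we may assume that $U=\bigoplus U_i$ and $U'=\bigoplus U_i'$.

The space $f_i\cA$ has dimension $\rho-\kappa_i$ and vanishes on $U_iU_i'$. Its subspace $f_i(\cA\cap\ker g)$ has dimension at least $\kappa-\kappa_i$ and also vanishes on the multiples of $g$. By Lemma \ref{mono}(ii),
$$2^m(1+\eta)(\codim U_i+\codim U_i')\ge\rho-\kappa_i+\tfrac1m(\kappa-\kappa_i).$$
The right hand side is at least $(1-2\eta)\rho+\kappa/m$ for $i\le r_0$, and at least $\rho-\kappa$ for $i>r_0$. Since $r_0/m\ge r-r_0$, summing gives
$$2^m(1+\eta)(\codim U+\codim U')\ge(1-2\eta)r\rho.$$
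This proves the claim for $\eta$ small in terms of $m,r,c$.
\end{proof}

\section{Quadric bundles over large fields}
The next lemma extends a regular zero from $P_{j-1}$ to $P_j$, at the price of a base change in the last variable.

\begin{Lemma}\label{comb}
Let $k$ be large, and let $q$ be a form on $P_j$ with fibers of rank at least $r_0>2^{j+1}$. Take $\nu$ as in Corollary \ref{geom} for both $j$ and $j-1$. Let $q_\infty$ be the restriction of $q$ to $P_{j-1}=\{t_j=\infty\}$, and assume that $Y(q_\infty)$ has a regular point.

Then for every sufficiently divisible $D$ there is a base change $\phi$ of degree $D$, in the variable $t_j$ alone, such that $Y(\phi^*q)$ has a regular point.
\end{Lemma}
\begin{proof}
Let $V',W'$ be the kernels of the restriction maps $V\to V_\infty$, $W\to W_\infty$. If $x$ is free then $b(x,V')=W'$, as one sees by multiplying by polynomials in $t_1,\dots,t_{j-1}$. Moreover $x$ restricts to a regular zero. Hence $Y(q)\to Y(q_\infty)$ is smooth at $x$. By Corollary \ref{geom} the image of the free locus is a dense open subset of $Y(q_\infty)$. Since $k$ is large, this subset contains a point $y$. Choose a free $x$ above $y$, defined over a finite extension $L$ of $k$.

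Let $D$ be a multiple of $[L:k]$. Choose $G\in k[s]$ of degree $D$ such that $A=k[s]/(G)$ is a product of copies of $L$. Consider the curves of bidegree $(D,1)$
$$C_\lambda=\{\lambda t_j=G(s)\}\subset\PP^1_s\times\PP^1_{t_j},\qquad\lambda\in\mathbb{A}^1.$$
For $\lambda\ne0$ this is the graph of $G/\lambda$. The curve $C_0$ is a comb with handle $\{t_j=\infty\}$ and teeth $\{G=0\}$.

Pull $\cO(\nu e)^{r_1}$ and $\cO((2\nu+1)e)$ back from $P_j$ to $P_{j-1}\times C_\lambda$. They have no higher cohomology. So their spaces of sections $V_\lambda,W_\lambda$ form vector bundles on $\mathbb{A}^1$, and $q$ gives a quadratic map between them. Restriction to the handle yields exact sequences
$$0\to V'\otimes A\to V_0\to V_\infty\to0,\qquad 0\to W'\otimes A\to W_0\to W_\infty\to0.$$
Gluing $y$ on the handle to $x$ on the teeth gives a zero $\overline{x}\in V_0$ defined over $k$. The map $b(\overline{x},\cdot)$ is surjective on the outer terms, so $\overline{x}$ is regular.

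The zero scheme of the family is therefore smooth over $\mathbb{A}^1$ at $\overline{x}$. Since $k$ is large, there is a regular zero over $k$ with $\lambda\ne0$. Take $\phi=G/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Assume that $\cQ^h$ has a smooth point. Its points are then dense, so some smooth fiber $\pi^{-1}(p)$ has a point. Take $q$ as in Lemma \ref{reduce}, with $r_0>2^m$, and fix a large $\nu$. The fiber of $q$ at $\infty$ has a regular zero.

For $j=1,\dots,m-1$ apply Lemma \ref{comb} to the restriction of $q$ to $\{t_{j+1}=\dots=t_m=\infty\}$, and each time replace $q$ by its pull-back. Let $q_t$ be the restriction of the resulting form to $\{t_m=t\}$. Then $Y(q_\infty)$ has a regular point $y$.

The projectivizations of the $Y(q_t)$ form a family $\mathcal{Y}\to\PP^1$. By Corollary \ref{geom} it is flat, with geometrically integral and rationally connected fibers. Hence $\mathcal{Y}$ is rationally connected \cite{GHS03}. Choose a resolution of $\mathcal{Y}$ which is an isomorphism near the smooth point $y$.

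Over a large field, every point of a smooth projective rationally connected variety lies on a very free rational curve $\PP^1_k$ \cite{Kol99}, \cite[Section 3]{Wit10}. Such a curve through $y$ dominates $\PP^1$, since its deformations join two general points. Its generic point is a regular zero because $y$ is. It thus gives a base change in $t_m$ and a zero of the pulled back form outside its radical. By Lemma \ref{reduce}, $\cQ^h$ is unirational.

The converse is clear, and the assertion on smooth bundles follows from Lemma \ref{ranks}.
\end{proof}

\section{Stable systems of quadrics}\label{circle}
In this section we prove the local-to-global statement needed over number fields.

\begin{Proposition}\label{hasse}
Let $F:V\to W\neq0$ be a $c$-stable quadratic map over a number field $k$, with $c>4$. If $F$ has a regular zero over every completion of $k$, then it has a zero $x$ over $k$ with $b(x,V)\ne0$.
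\end{Proposition}

A direct sum of $c$-stable maps is $c$-stable. Indeed, the torus scaling the summands lets us specialize $U,U'$ to graded subspaces. By restriction of scalars we may thus assume that $k=\QQ$.

Set $\ell=\dim V$, $R=\dim W$ and $s=2/c<1/2$. Choose coordinates so that $\alpha\cdot F(x)=x^tM(\alpha)x$, where $M(\alpha)=\sum\alpha_iM_i$ and the $M_i$ are symmetric integral matrices. For subspaces $U,U'\subset\RR^\ell$, stability gives
\begin{equation}\label{st}
\dim\{\gamma\in\RR^R: M(\gamma)|_{U\times U'}=0\}\le\tfrac s2(\codim U+\codim U').
\end{equation}
In particular $M$ is injective and $\tau:=s\ell-2R\ge0$. On $\RR^\ell\oplus\RR^\ell$ define
$$a_T(x,y)=(T^{-1}x,Ty),\qquad u_\alpha(x,y)=(x,y+2M(\alpha)x).$$
Integrals in $\alpha$ are over $[0,1]^R$, and implied constants may depend on $F$.

\begin{Lemma}\label{local}
For every $\varepsilon>0$ there are arbitrarily large integers $T$ such that
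$$\int\|a_Tu_\alpha v\|^{-s}d\alpha\le T^{\tau+\varepsilon}\|v\|^{-s}$$
for all $j$ and all non zero decomposable $v\in\bigwedge^j\RR^{2\ell}$.
\end{Lemma}
\begin{proof}
The case $j=0$ is clear. We may assume that $v$ is the product of the orthonormal columns of a matrix $\binom{X}{Y}$. Let $\sigma_1,\dots,\sigma_j$ be the singular values of $Y_\alpha=Y+2M(\alpha)X$, zeros included. Since $X^tX+Y_\alpha^tY_\alpha\gg I$, we have
\begin{equation}\label{gram}
\|a_Tu_\alpha v\|=\det(T^{-2}X^tX+T^2Y_\alpha^tY_\alpha)^{1/2}\gg T^j\prod_i\max(T^{-2},\sigma_i).
\end{equation}

Take $T^2=K^L$, with $K$ a large integer and $L$ even. Let $c_l$ be the number of $i$ with $\sigma_i\le K^{-l}$. There are at most $(L+3)^j$ possible sequences $c_0\ge\dots\ge c_{L+1}$. Fix one, and let $E$ be the corresponding set of $\alpha$. On $E$,
\begin{equation}\label{size}
\prod_i\max(T^{-2},\sigma_i)^{-s}\le K^{s(c_0+\dots+c_{L-1})}.
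\end{equation}

Suppose that $l\ge1$ and $c_{l-1}=c_{l+1}$. Set $\rho_l=\frac s2(\ell+j-2c_l)$. We claim that, inside a cube of side $K^{-l}$, the set $E$ meets $O(K^{\rho_l})$ subcubes of side $K^{-l-1}$. The implied constant will not depend on $K$, $l$ or $v$.

Let $\alpha,\alpha'\in E$ lie in the cube. In suitable orthonormal bases $Y_\alpha=\operatorname{diag}(D,D')$, where $D$ is square of size $j-c_l$, $\|D^{-1}\|\le K^{l-1}$ and $\|D'\|\le K^{-l-1}$. Write $Y_{\alpha'}-Y_\alpha=(P_{ab})$ in the same blocks. Each block is $O(K^{-l})$. For large $K$, bounded row and column operations take $Y_{\alpha'}$ to $\operatorname{diag}(D+P_{11},\Sigma)$, where
$$\Sigma=D'+P_{22}-P_{21}(D+P_{11})^{-1}P_{12}=P_{22}+O(K^{-l-1}).$$
The singular values of $D+P_{11}$ are $\gg K^{1-l}$, while $Y_{\alpha'}$ has only $j-c_l$ singular values above $K^{-l-1}$. Hence $\Sigma$ and $P_{22}$ are $O(K^{-l-1})$.

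On the source of $D'$ we have $|Xz|\asymp|z|$, because $Y_\alpha$ is small there. Let $U$ be its image under $X$, and let $U'$ be the target of $D'$. Their codimensions are $\ell-c_l$ and $j-c_l$, and we have shown that
$$M(\alpha'-\alpha)|_{U\times U'}=O(K^{-l-1}).$$
By (\ref{st}), the map $\gamma\mapsto M(\gamma)|_{U\times U'}$ has kernel of dimension at most $\rho_l$ for every pair of subspaces with these codimensions. By compactness of the Grassmannians, all but at most $\rho_l$ of its singular values are $\gg1$. So $\alpha'-\alpha$ lies within $O(K^{-l-1})$ of a subspace of dimension at most $\rho_l$ that does not depend on $\alpha'$. This proves the claim.

The claim applies to all but at most $2j+1$ values of $l<L$. At the other values we count all $K^R$ subcubes. Thus $E$ has measure at most $C^LK^{O(1)}K^{\sum_{l<L}(\rho_l-R)}$, with $C$ independent of $K$. By (\ref{gram}) and (\ref{size}), the integral is
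$$\ll(L+3)^jC^LK^{O(1)}T^{-sj}K^{L(s(\ell+j)/2-R)}=(L+3)^jC^LK^{O(1)}T^\tau.$$
To conclude, choose $K$ large and then $L$ large.
\end{proof}

Write $\mathbf{e}(z)=\exp(2\pi iz)$, and for $B\ge1$ set
$$\Theta(\alpha)=\sum_{x\in\ZZ^\ell}\exp(-\pi|x|^2/B^2)\,\mathbf{e}(\alpha\cdot F(x)).$$
For a lattice $\Lambda\subset\RR^{2\ell}$ let $\Phi(\Lambda)$ be the maximum of $1/\covol\Gamma$ over its primitive subgroups $\Gamma$, with $\covol 0=1$. By Minkowski's second theorem $\Phi(\Lambda)\asymp\prod\max(1,\lambda_i^{-1})$, where the $\lambda_i$ are the successive minima. Weyl differencing followed by Poisson summation gives
\begin{equation}\label{weyl}
|\Theta(\alpha)|^2\le B^\ell\sum_{w\in a_Bu_\alpha\ZZ^{2\ell}}\exp(-\pi|w|^2/2)\ll B^\ell\,\Phi(a_Bu_\alpha\ZZ^{2\ell}).
\end{equation}

\begin{Lemma}\label{mean}
For every $\varepsilon>0$ we have $\int|\Theta(\alpha)|^{2s}d\alpha\ll_\varepsilon B^{2s\ell-2R+\varepsilon}$.
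\end{Lemma}
\begin{proof}
Take $T$ as in Lemma \ref{local}, with $T^\varepsilon\ge2\ell+1$. Choose $\omega>1$ such that the maps $g=a_Tu_\alpha$, $\alpha\in[0,1]^R$, change all covolumes by a factor between $\omega^{-1}$ and $\omega$. Put
$$\chi(\Gamma)=\omega^{3(\rank\Gamma)^2}/\covol\Gamma,\qquad H(\Lambda)=\max_{\Gamma\subset\Lambda}\chi(\Gamma).$$
Then $H\asymp_T\Phi$.

Recall that $\covol(\Gamma\cap\Gamma')\covol(\Gamma+\Gamma')\le\covol\Gamma\,\covol\Gamma'$ \cite{EMM98}. If $\Gamma,\Gamma'$ are primitive and not nested, passing to their intersection and sum raises the sum of the squares of the ranks by at least $2$. So $\chi(\Gamma)\chi(\Gamma')\le\omega^{-6}H(\Lambda)^2$. The primitive $\Gamma$ with $\chi(\Gamma)\ge\omega^{-2}H(\Lambda)$ therefore form a chain, which has at most $2\ell+1$ members.

For each $g$ as above, $H(g\Lambda)=\chi(g\Gamma)$ for some $\Gamma$ in this chain. By Lemma \ref{local},
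$$\int H(a_Tu_\alpha\Lambda)^sd\alpha\le T^{\tau+2\varepsilon}H(\Lambda)^s.$$
Now $a_Tu_{\alpha_l}\cdots a_Tu_{\alpha_1}=a_{T^l}u_\alpha$ with $\alpha=\sum T^{2-2i}\alpha_i$. If the $\alpha_i$ are independent and uniform in $[0,1]^R$, then $\alpha$ is uniform modulo $\ZZ^R$. Iterating, we get $\int\Phi(a_Bu_\alpha\ZZ^{2\ell})^sd\alpha\ll_\varepsilon B^{\tau+2\varepsilon}$, first for $B=T^l$ and then for all $B$. The claim follows from (\ref{weyl}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{hasse}]
Set $Q=B^{1/10}$. The major arcs consist of the points $\alpha=a/d+\gamma/B^2$ modulo $\ZZ^R$, with $\gcd(a,d)=1$, $d\le Q$ and $|\gamma|\le Q$. They are disjoint for large $B$.

\emph{Minor arcs.} Put $\eta=1/(40\ell)$ and suppose that $|\Theta(\alpha)|\ge B^{\ell-\eta}$. The lattice $a_Bu_\alpha\ZZ^{2\ell}$ has $\lambda_1\ge B^{-1}$. The standard symplectic form is integral on it, so its vectors of length less than $1$ span an isotropic subspace, and $\lambda_{\ell+1}\ge1$. Then (\ref{weyl}) gives $\lambda_\ell\ll B^{2\eta-1}$. So there are integral $\ell\times\ell$ matrices $A,A'$, with $\binom{A}{A'}$ of rank $\ell$, such that
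$$\|A\|\ll B^{2\eta},\qquad\|2M(\alpha)A+A'\|\ll B^{2\eta-2}.$$
If $A$ were singular it would kill a non zero integral vector $z\ll B^{2\ell\eta}$. Then $|A'z|<1$, so $A'z=0$, a contradiction.

Multiplying by the adjugate of $A$, we see that $2\det(A)M(\alpha)$ is within $O(B^{2\ell\eta-2})$ of an integral matrix. Since $M$ is injective and $\det A\ll B^{2\ell\eta}$, the point $\alpha$ lies on a major arc when $B$ is large. By Lemma \ref{mean}, the integral of $|\Theta|$ off the major arcs is therefore
$$\ll B^{(\ell-\eta)(1-2s)}B^{2s\ell-2R+\varepsilon}=o(B^{\ell-2R}).$$

\emph{Major arcs.} Here Poisson summation gives $\Theta(\alpha)=B^\ell G(a/d)I(\gamma)$, up to an error smaller than any power of $B$, where
$$G(a/d)=d^{-\ell}\sum_{x\bmod d}\mathbf{e}(a\cdot F(x)/d),\qquad I(\gamma)=\int_{\RR^\ell}\exp(-\pi|x|^2)\mathbf{e}(\gamma\cdot F(x))dx.$$
Restricting Lemma \ref{mean} to the major arcs, we get for every $\varepsilon>0$
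$$\sum_{d\le Q}\sum_a|G(a/d)|^{2s}\cdot\int_{|\gamma|\le Q}|I(\gamma)|^{2s}d\gamma\ll_\varepsilon Q^\varepsilon.$$
Both factors are $\gg1$, so each is $\ll_\varepsilon Q^\varepsilon$. Since $M$ is injective,
\begin{gather*}
|G(a/d)|^2\le d^{-\ell}\#\{x\bmod d: 2M(a)x\equiv0\}\ll d^{-1},\\
|I(\gamma)|=\det(1+4M(\gamma)^2)^{-1/4}\ll(1+|\gamma|)^{-1/2}.
\end{gather*}
As $2s<1$, summation over dyadic ranges shows that $\mathfrak{S}=\sum G(a/d)$ and $\mathfrak{I}=\int I(\gamma)d\gamma$ converge absolutely. Hence
\begin{equation}\label{asym}
\sum_{x\in\ZZ^\ell,\ F(x)=0}\exp(-\pi|x|^2/B^2)=(\mathfrak{S}\mathfrak{I}+o(1))B^{\ell-2R}.
\end{equation}

The number $\mathfrak{S}$ is the absolutely convergent product of the $p$-adic densities of $\{F=0\}$. These are positive by Hensel's lemma, applied at the regular zeros. By Fourier inversion, the push-forward of $\exp(-\pi|x|^2)dx$ under $F$ has a continuous density, whose value at $0$ is $\mathfrak{I}$. It is positive because $F$ is a submersion at a real zero.

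Finally, stability shows that the subspace $\{x:b(x,V)=0\}$ has codimension at least $cR>2R$. So it contributes $o(B^{\ell-2R})$ to (\ref{asym}), and there are zeros outside it.
\end{proof}

\section{Quadric bundles over number fields}

\begin{thm}\label{main}
Let $\pi:\cQ^h\to\PP^m$ be a quadric bundle over a number field $k$. Assume that $r=h+2>2^{m+2}$ and that every fiber has rank at least $mr/(m+1)$. If $\cQ^h$ has a smooth point over every real completion of $k$, then $\cQ^h$ is unirational.
\end{thm}
\begin{proof}
Set $r_0=\lceil mr/(m+1)\rceil$, so that $r_0\ge r/2>2^{m+1}$. Fix $c$ with $4<c<r/2^m$. Fix $\nu$ such that Proposition \ref{stable} holds, and Corollary \ref{geom} holds on $P_j$ for all $j\le m$. This choice does not depend on the form, so it remains valid after any base change.

At each real place the real points of $\cQ^h$ are Zariski dense. So the smooth fibers with a real point lie over a non empty open subset of $\PP^m(\RR)$. By weak approximation there is $p\in\PP^m(k)$ such that $\sigma_p$ is non degenerate and isotropic at all real places. Since $r\ge5$, it is isotropic at all places. Take $q$ as in Lemma \ref{reduce}.

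By Corollary \ref{geom} the free locus of $Y(q)$ is smooth and geometrically integral. By the Lang--Weil estimate and Hensel's lemma, it has a $k_v$-point for every place $v$ outside a finite set $\Omega$. By Lemma \ref{pull}, $Y(\phi^*q)$ has a regular $k_v$-point for every $v\notin\Omega$ and every base change $\phi$.

For $v\in\Omega$ we start from a regular zero of the fiber of $q$ at $\infty$. We apply Lemma \ref{comb} over $k_v$ for $j=1,\dots,m$, as in the proof of Theorem \ref{thC}. At the $j$-th step we choose the same sufficiently divisible degree $D_j$ for all $v\in\Omega$. This gives base changes $\phi_v$ over $k_v$, all of degrees $(D_1,\dots,D_m)$, such that $Y(\phi_v^*q)$ has a regular $k_v$-point.

By the implicit function theorem, this property persists under small changes of the coefficients of $\phi_v$. By weak approximation there is a single base change $\phi$ over $k$ which has it at every $v\in\Omega$.

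Thus $F_{\phi^*q}$ has a regular zero over every completion of $k$. It is $c$-stable by Proposition \ref{stable}. Proposition \ref{hasse} gives a zero of $\phi^*q$ over $k(P_m)$ outside its radical, and we conclude by Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
A unirational variety has a smooth point, and hence one over every completion. Conversely, assume that there are smooth points at the real places. They are Zariski dense, so this condition depends only on the generic fiber. For $m=1$ we apply Theorem \ref{main} to the model given by Lemma \ref{ranks}.

If $\cQ^h$ is smooth, its fibers have rank at least $r-m$ by Lemma \ref{ranks}. Since $r>2^{m+2}\ge m(m+1)$, we have $r-m\ge mr/(m+1)$, and Theorem \ref{main} applies again.

Finally, let $\cQ^h$ be smooth with $\delta_{\cQ^h}$ odd. At each real place the discriminant has a real point. The kernel of $\sigma$ at that point gives a real point of $\cQ^h$.
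\end{proof}

\begin{Remark}\label{nosec}
The base change cannot be avoided. Let $f,g\in\QQ[x_0,\dots,x_m]$ be homogeneous of the same even degree $d$, with $f$ indefinite and $g$ positive definite. Take a smooth divisor of bidegree $(d,2)$ over $\QQ$ close to
$$\{g\cdot(y_1^2+\dots+y_{h+1}^2)=fy_0^2\}\subset\PP^m\times\PP^{h+1}.$$
Its fibers over a non empty open subset of $\PP^m(\RR)$ have no real point, so it has no rational section. It does have real points, so for $h+2>2^{m+2}$ it is unirational over $\QQ$. Its discriminant has degree $d(h+2)$, which can be arbitrarily large.
\end{Remark}

\begin{Remark}\label{limit}
The local part of the proof of Theorem \ref{main} only needs fibers of rank greater than $2^{m+1}$. The remaining factor $2$ comes from the condition $c>4$ in Proposition \ref{hasse}, which corresponds to square root cancellation in the sums $\Theta(\alpha)$. This is why our argument does not reach dimension $n\le7$ over $\PP^1$.
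\end{Remark}

\end{document}
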